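# The free boundary problem with current reservoirs: an analytic edge for all data, and its Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carinci, De Masi, Giardinà and Presutti proved that their free boundary problem with current reservoirs has a unique relaxed solution, but obtained no regularity of the edge. We prove that, for every finite initial measure, the solution is classical and the edge is real analytic at all positive times. We also find the exact rate of convergence to equilibrium. For the associated system of $N$ particles we prove the optimal hydrodynamic rate $N^{-1/2}$ uniformly in time, and a local law up to the edge. Finally, we show that the rightmost particle fluctuates around the edge as a Gaussian variable of variance $\log N/(\pi N)$.

## 1. Introduction

The basic problem of [1] is to find a density $\rho\ge0$ and an edge $X_t$ such that

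$$\partial_t\rho=\tfrac12\rho_{xx}\quad(0<x<X_t),\qquad \rho(X_t,t)=0,\qquad -\tfrac12\rho_x(0,t)=-\tfrac12\rho_x(X_t,t)=j. \tag{1.1}$$

The mass $M>0$ is conserved. Measuring mass, length and time in units $M$, $\sqrt{M/j}$ and $M/j$, we assume $M=j=1$. The initial datum $\mu$ is then any probability measure on $[0,\infty)$.

A *global classical solution* is a pair $(\rho,X)$ satisfying (1.1) for $t>0$ such that:

- $X:(0,\infty)\to(0,\infty)$ is locally Lipschitz;
- $\rho\ge0$, and $\rho,\rho_x$ are continuous on $\{t>0,\ 0\le x\le X_t\}$;
- $\rho_t\to\mu$ weakly as $t\to0$.

We set $\rho=0$ for $x>X_t$. Time subscripts always denote time slices. Put
$$U(x,t)=\int_x^\infty\rho(y,t)\,dy,\qquad U_0(x)=\mu((x,\infty)).$$
The linear stationary profile has $X\equiv1$ and $U_*(x)=(1-x)_+^2$.

In the *particle model*, $N$ particles move as independent Brownian motions reflected at $0$. At each ring of a Poisson clock $\Pi$ of rate $N$, the rightmost particle jumps to $0$. Let $\nu_t$ be the empirical measure, $F(x,t)=\nu_t((x,\infty))$, and $R_t$ the position of the rightmost particle.

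### Previous results

The main theorem of [1] gives a unique *relaxed* solution for initial densities in $L^1\cap L^\infty$. This is the weak limit of solutions with prescribed piecewise $C^1$ edges whose errors in mass and in initial datum tend to zero. Classical solutions are obtained there only for smooth compatible data, and only locally in time unless $\rho_0'\le-2j$. The authors call the lack of control of the edge the weak point of their theorem. They conjecture that the linear profiles are the only stationary solutions, and they prove the hydrodynamic limit at fixed times without a rate. Convergence to equilibrium for a version on $[0,1]$ is proved in [2].

Atar [3] proved uniqueness and hydrodynamic limits for more general systems, using a weak formulation with no free boundary. For the related $N$-BBM and Brownian bees problems, [4,5] give global solutions with continuous boundary. Smoothness ($C^\infty$) of the boundary is known for the inverse first-passage problem [7], and for a related loss-allocation problem with compactly supported measure data [8]. Analyticity is classical for regular solutions of the Stefan problem [9,10]. However, the Stefan problem equivalent to (1.1) has no sign condition, and such problems can blow up.

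For selection systems, the rates in [6,11] are negative powers of $N$ on bounded time intervals; the bound in [6] is $e^{2t}N^{-c}$. Convergence of the extreme particle is also proved in [6]. For a different system, absorbed at a supercooled Stefan front, [12] proves $N^{-1/2}$ bounds and a central limit theorem. For Brownian bees, an edge variance of order $\log N/N$ was predicted non-rigorously in [13]. I know of no earlier proof of such an edge law for a selection system.

### New results

**Theorem 1.** Let $\mu$ be any probability measure on $[0,\infty)$.

**(a)** Problem (1.1) has a unique global classical solution. If $\mu$ has a bounded density, it is the relaxed solution of [1].

**(b)** The edge $X$ is real analytic on $(0,\infty)$. On $\{0\le x\le X_t\}$, $\rho$ is the restriction of a real analytic function on $\mathbb R\times(0,\infty)$.

**(c)** We have $X_t\le\sqrt2$ for $t\ge2$. Any two solutions satisfy, with a universal constant $C$,
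$$\|U_t-U'_t\|_\infty\le Ce^{-t/2}\|U_0-U_0'\|_\infty. \tag{1.2}$$
In particular, $U_*$ is the only stationary solution.

**(d)** As $t\to\infty$, $X_t=1+c_\mu e^{-\pi^2t/2}+O(e^{-\pi^2t})$ for some constant $c_\mu$. Moreover $c_{\delta_0}\ne0$.

Write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, $2\le p<\infty$, and put $D=F-U$.

**Theorem 2.**

**(a)** For every $\mu$, every initial law of the particles, and all $N$ and $t\ge0$,
$$\big\|\,\|D_t\|_\infty\big\|_p\le C_pN^{-1/2}+Ce^{-t/2}\big\|\,\|D_0\|_\infty\big\|_p .$$

Now let the particles start i.i.d. with law $\mu$, and fix $t_1>0$.

**(b)** For all $\gamma,q>0$, uniformly in $t\ge t_1$, with probability $1-O(N^{-q})$,
$$|D(x,t)|\le N^\gamma\Big(\frac{(X_t-x)_+}{\sqrt N}+\frac1N\Big)\qquad\text{for all }x\ge0 .$$

**(c)** For every sequence of times $t_N\ge t_1$,
$$\sqrt{\frac{\pi N}{\log N}}\;\big(R_{t_N}-X_{t_N}\big)\Longrightarrow\mathcal N(0,1).$$

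Parts (b) and (c) also hold with $U=U_*$ and $X\equiv1$ for arbitrary initial configurations, at times at least $\log^2N$. In particular they hold under any invariant law.

The order $N^{-1/2}$ in (a) cannot be improved; see the end of Section 4.

Several tools are borrowed. The function $U$ solves the Crank–Gupta oxygen consumption problem, and passing to an obstacle problem is also the method of [5]. The analyticity step follows the standard complex-time method for semilinear equations [14]. Section 3 uses the order "modulo $m$" of [1]. The notation $\prec$ and the idea of bootstrapping a local law come from random matrix theory.

## 2. Proof of Theorem 1

### 2.1 The obstacle problem

We seek a continuous $U:[0,\infty)\times(0,\infty)\to[0,1]$, locally in $W^{2,1}_p$ for all $p<\infty$, with
$$\partial_tU-\tfrac12U_{xx}=-\mathbf 1_{\{U>0\}},\qquad U(0,t)=1,\qquad U_t\to U_0\text{ in }L^1_{\rm loc}. \tag{2.1}$$

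*Comparison.* Let $V\ge0$ solve the differential equation in (2.1), and let $W\ge0$ satisfy $\partial_tW-\frac12W_{xx}\ge-1$. On $\{V>W\}$ we have $V>0$, so $(V-W)_+$ is subcaloric. Hence the comparison principle holds for bounded $V$, and (2.1) has at most one solution.

*Existence.* Replace $\mathbf 1_{\{U>0\}}$ by $\min(U_+/\varepsilon,1)$. The resulting solutions take values in $[0,1]$. They are nonincreasing in $x$, by comparison with their translates. By Duhamel's formula and $W^{2,1}_p$ estimates, a subsequence converges locally uniformly to a function $U$ with the required data. It satisfies $\partial_tU-\frac12U_{xx}=-1$ on $\{U>0\}$, and the left side vanishes a.e. on $\{U=0\}$. So $U$ solves (2.1).

Put $X_t=\sup\{x:U(x,t)>0\}$. By continuity of $U$, the set $\Omega=\{t>0,\ 0<x<X_t\}$ is open and $X$ is locally bounded away from $0$.

Consider the rectangle $[x_0-r,x_0+r]\times[t_0-r^2,t_0]$. If $U\le r^2/2$ there, comparison with $W=\frac12(x-x_0)^2+\frac12(t_0-t)$ gives $U(x_0,t_0)=0$. Since $U(x,t)\le\mathbb P_\mu(|B_t|>x)$, it follows that $X$ is locally bounded on $(0,\infty)$. The choice $x_0=r=\sqrt2$ gives $X_t\le\sqrt2$ for $t\ge2$.

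Let $\rho=-U_x$, and let $p_t$ be the Neumann heat kernel on $[0,\infty)$. Differentiating Duhamel's formula gives
$$\rho(x,t)=\rho^{\rm free}(x,t)-\int_0^tp_{t-s}(x,X_s)\,ds,\qquad \rho^{\rm free}(x,t)=\int p_t(x,y)\,\mu(dy)+\int_0^tp_s(x,0)\,ds. \tag{2.2}$$
Thus $\rho$ is continuous, $0\le\rho\le\rho^{\rm free}$, and $\|\rho^{\rm free}_t-\rho_t\|_{L^1}=t$.

In $\Omega$, both $\rho$ and $w=\partial_tU$ are caloric, and
$$\rho_x=-2(1+w),\qquad \partial_t\rho=-w_x. \tag{2.3}$$
The function $U-1-x^2$ extends across $x=0$ as an odd caloric function. So $U$ is smooth up to $x=0$, with $w(0,t)=0$ and $\rho_x(0,t)=-2$. Since $\rho\ge0$, this forces $\rho(0,t)>0$. The strong maximum principle gives $\rho>0$ in $\Omega$.

### 2.2 The edge is Lipschitz

**Lemma 1.** The edge $X$ is locally Lipschitz. Moreover $|w|\le C(X_t-x)$ in $\Omega$, locally uniformly in $t>0$.

*Proof.* We compare $U$ with two families of rescaled copies of itself.

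For $\lambda\ge1$, the function $\lambda^{-2}U(\lambda x,\lambda^2t)$ solves the same equation with smaller data, so it is at most $U$. Comparing supports, and differentiating at $\lambda=1$, we get
$$X_t/\sqrt t\ \text{ is nonincreasing},\qquad 2t\,w\le x\rho+2U\ \text{ in }\Omega. \tag{2.4}$$

Fix $s>0$. By (2.4), $\Omega$ contains the trapezoid $\{s/2<t\le s,\ 0<x<X_st/s\}$. Hopf's lemma at $(X_s,s)$ and positivity give $\rho(x,s)\ge c(X_s-x)_+$. Since $U(x,s)\le\|\rho_s\|_\infty(X_s-x)_+$, there is $L<\infty$ with $U_s\le L\rho_s$. Choose $a$ such that
$$a\ge X_s+2L,\qquad a>\sup_{[s,s+1]}X,\qquad a\min_{t\in[s,s+1]}\rho(0,t)>2 .$$
For $\lambda<1$ close to $1$, define on $[0,\infty)\times[s,s+1]$
$$V(x,t)=\lambda^{-2}U\big(a-\lambda(a-x),\ s+\lambda^2(t-s)\big).$$

The first condition on $a$ gives $2U_s\le(a-x)\rho_s$. So $U(x,s)/(a-x)^2$ is nonincreasing on $[0,a)$, which implies $V_s\le U_s$. The third condition gives
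$$U(a(1-\lambda),t)=1-(a\rho(0,t)+o(1))(1-\lambda)\le\lambda^2$$
uniformly in $t\in[s,s+1]$, so $V(0,t)\le1$. By comparison, $V\le U$. As before, we conclude that on $(s,s+1]$
$$(a-X_t)/\sqrt{t-s}\ \text{ is nonincreasing},\qquad 2(t-s)\,w\ge-a\rho\ \text{ in }\Omega. \tag{2.5}$$

The monotonicity statements in (2.4) and (2.5) bound the difference quotients of $X$ from above and below. The other two inequalities give $|w|\le C(\rho+U)$ locally in time. So $\rho_x$ is bounded, by (2.3), and therefore $\rho+U\le C(X_t-x)$. ∎

### 2.3 Parts (a) and (b)

By Lemma 1 and (2.3), $\rho_x$ is continuous up to the edge, where it equals $-2$. So $(\rho,X)$ is a global classical solution. Conversely, integrating any classical solution in $x$ gives a solution of (2.1). This proves uniqueness.

If $\mu$ has a density $\rho_0$, then (2.2) gives $\rho_s\to\rho_0$ in $L^1$ as $s\to0$. The shifts $(\rho_{t+1/n},X_{t+1/n})$ conserve mass exactly, and their edges are $C^1$ by (b), proved next. They thus form an optimal sequence in the sense of [1], and $\rho$ is the relaxed solution.

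For (b), set
$$\tau=\int_1^tX_s^{-2}\,ds,\qquad v(y,\tau)=w(yX_t,t),\quad 0\le y\le1 .$$
Let $A=-\frac12\partial_y^2$ on $L^2(0,1)$ with Dirichlet conditions, and let $H=\operatorname{Dom}(A^{7/8})\subset C^1[0,1]$. By Lemma 1 and interior gradient estimates, $v_y$ is bounded locally in time. Also $v$ is continuous, vanishes at $y=0,1$, and satisfies
$$\partial_\tau v+Av=X\dot X\,y\,v_y. \tag{2.6}$$
The right side is bounded locally in time, so Duhamel's formula shows that $\tau\mapsto v(\cdot,\tau)\in H$ is continuous.

By (2.3), $\rho$ is therefore $C^1$ up to the edge. Differentiating $\rho(X_t,t)=0$ gives $\dot X=-\frac12w_x(X_t,t)$. Hence
$$\partial_\tau v+Av=Q(v):=-\tfrac12v_y(1)\,y\,v_y,\qquad \partial_\tau\log X=-\tfrac12v_y(1). \tag{2.7}$$

The map $Q:H\to L^2$ is bounded and quadratic, and $\|e^{-\zeta A}\|_{L^2\to H}\le C(\operatorname{Re}\zeta)^{-7/8}$. Fix $\tau_0$ and consider
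$$u\longmapsto e^{-\zeta A}v(\tau_0)+\zeta\int_0^1e^{-(1-\theta)\zeta A}Q(u(\theta\zeta))\,d\theta$$
on bounded holomorphic $H$-valued functions in the sector $\{|\arg\zeta|<\pi/4,\ 0<|\zeta|<\delta\}$. On the ball of radius $\|v(\tau_0)\|_H+1$, the integral term has norm and Lipschitz constant $O(\delta^{1/8})$. So for small $\delta$ there is a fixed point. By the same estimate it equals $v(\tau_0+\zeta)$ for real $\zeta$.

Thus $v$ is analytic in $\tau$. By (2.7), so are $X$ and $t$. Since $dt/d\tau=X^2>0$, the edge is analytic in $t$.

The function $h(t)=\rho(0,t)$ is also analytic, because $h'=-v_y(0)/X$. The even extension of $\rho+2x$ across $x=0$ is caloric, hence analytic in $x$. Its Taylor series at $0$ is
$$\sum_{k\ge0}\frac{2^kh^{(k)}(t)}{(2k)!}\,x^{2k}.$$
By Cauchy's estimates, this series converges locally uniformly for $x\in\mathbb C$ and $t$ in a complex neighbourhood of $(0,\infty)$. This proves (b).

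### 2.4 Parts (c) and (d)

The function $|U-U'|$ is subcaloric and vanishes at $x=0$, so it is at most $\|U_0-U_0'\|_\infty$. For $t\ge2$ it also vanishes on $x\ge\sqrt2$. Since $\sqrt2<\pi/2$, comparison with a multiple of $e^{-t/2}\cos x$ proves (1.2). The same barrier gives $\|w_t\|_\infty=O(e^{-t/2})$. Taking $U'=U_*$ in (1.2) gives $\liminf_{t\to\infty} X_t\ge1$.

At $t=2$ we have $|w|\le L'\rho$ for some $L'$. The caloric functions $L'\rho\pm w$ vanish on the edge and are positive at $x=0$, so they stay nonnegative. Hence $|\dot X|=\frac12|w_x(X_t,t)|\le L'$ for all $t\ge2$.

So $\tau\asymp t$ for large $t$, and (2.6) has a bounded coefficient. The singular Gronwall inequality gives $\|v(\tau+1)\|_H\le C\|v(\tau)\|_{L^2}$. Therefore $\|v\|_H=O(e^{-\kappa\tau})$ for some $\kappa>0$.

The first two eigenvalues of $A$ are $\omega=\pi^2/2$ and $4\omega$. Duhamel's formula for (2.7) improves $\kappa$ to $\min(2\kappa,\omega)$ whenever $2\kappa\ne\omega$. After finitely many steps, $\|v\|_H=O(e^{-\omega\tau})$, and so $\|Q(v)\|_{L^2}=O(e^{-2\omega\tau})$. Projecting on $\sin\pi y$ and on its orthogonal complement gives
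$$v=c\,e^{-\omega\tau}\sin\pi y+O(e^{-2\omega\tau})\quad\text{in }H .$$
By (2.3) and conservation of mass, $X_t\to1$. Integrating the second equation of (2.7) gives $X=1+c'e^{-\omega\tau}+O(e^{-2\omega\tau})$, with $c'=-c/\pi$. Then $\tau=t+\text{const}+O(e^{-\omega t})$, which gives the expansion in (d).

If $\mu=\delta_0$, then $U_0=0$, so $U$ increases in time by comparison. By the strong maximum principle, $w>0$ in $\Omega$ for large $t$. Comparison with the first Dirichlet mode of $(0,0.9)$ gives $\|w_t\|_\infty\ge c''e^{-\omega t/0.81}$ with $c''>0$. This excludes $c=0$. ∎

The proof also shows that on each half-line $t\ge t_0>0$ there is $K\ge1$ with
$$K^{-1}\le X\le K,\qquad|\dot X|\le K,\qquad|\rho_{xx}|=2|w_x|\le K\ \text{ in }\Omega. \tag{2.8}$$
Consequently $U$ is Lipschitz there. For $d=X_t-x\ge0$,
$$\rho=2d+O(d^2),\qquad U=d^2+O(d^3),\qquad U\ge c\,d^2. \tag{2.9}$$

## 3. Proof of Theorem 2(a)

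Consider two systems $\mathsf A,\mathsf A'$ of reflected Brownian particles with the same initial configuration. In each, a particle is born at $0$ at every ring of $\Pi$. In each, the rightmost particle is deleted at stopping times of that system, counted by $J_s$ and $J'_s$ respectively. Let $n(x,s)$ and $n'(x,s)$ count the particles in $(x,\infty)$.

**Lemma 2.** Fix an integer $m\ge0$ and put $m_s=m+J_s'-J_s$. There is a coupling in which $n(x,s)\le n'(x,s)+m_s$ for all $x\ge0$, until $m_s$ first becomes negative.

*Proof.* Rank the particles from the right. At time $0$, and after each birth or deletion, pair rank $k+m_s$ in $\mathsf A$ with rank $k$ in $\mathsf A'$. This is possible because $|\mathsf A|-m_s=|\mathsf A'|-m$. The inequality implies that in each pair the particle of $\mathsf A$ is not to the right of its partner. Drive each pair by one Brownian motion, independently of the other particles. This preserves the order within pairs, and hence the inequality.

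A birth changes neither side. A deletion in $\mathsf A'$ lowers $n'$ by at most one and raises $m_s$ by one. A deletion in $\mathsf A$ replaces $n$ by $(n-1)_+$ and $m_s$ by $m_s-1$, which preserves the inequality if $m_s\ge1$. ∎

Fix a deterministic initial configuration, let $(\rho,X)$ be the solution with $\mu=\nu_0$, and let $t\le1$. Let $\mathsf A$ be the particle model, so $J=\Pi$. In $\mathsf A'$, delete each particle when it first reaches the curve $X_s$, $s>0$. A particle deleted in this way is the rightmost one.

The mean density of $\mathsf A'$ is $N\rho$. To see this, switch the deletions on only at a time $r>0$. At that time the mean density is $N\rho^{\rm free}_r$, which exceeds $N\rho_r$ by total mass $Nr$. The Brownian representation of the Dirichlet problem shows that at any later time $s$ it exceeds $N\rho_s$ by mass at most $Nr$. Now let $r\to0$. In particular $\mathbb EJ_s'=Ns$. Put
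$$\Lambda=\sup_{s\le t}|\Pi_s-Ns|+\sup_{s\le t}|J_s'-Ns|+\sup_x|n'(x,t)-NU(x,t)| .$$

We claim that $\|\Lambda\|_p\le C_p\sqrt N$. The initial particles of $\mathsf A'$ are independent. For independent variables $\xi_1,\dots,\xi_N$, symmetrization and Doob's inequality for the simple random walk give
$$\Big\|\sup_x\Big|\sum_i\big(\mathbf 1_{\xi_i>x}-\mathbb P(\xi_i>x)\big)\Big|\Big\|_p\le C_p\sqrt N. \tag{3.1}$$
Apply this to their deletion times and final positions. For the particles born later, the deletion times form a Poisson process of total intensity at most $N$, and so do the final positions. Doob's inequality applies to these processes and to $\Pi$. This proves the claim.

On $\{\Lambda\le m\}$ we have $0\le m_s\le2m$, so Lemma 2 gives $NF_t\le NU_t+3m$. Exchanging the two systems gives the opposite bound, in another coupling. Thus $\mathbb P(N\|D_t\|_\infty>3m)\le2\,\mathbb P(\Lambda>m)$. Writing $S_t$ for the solution semigroup of (2.1), we obtain
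$$\big\|\,\|F_t-S_tF_0\|_\infty\big\|_p\le C_pN^{-1/2}\qquad(t\le1),$$
uniformly in the initial configuration.

For general $t$, put $s_k=\min(k,t)$. By (1.2),
$$\|D_t\|_\infty\le Ce^{-t/2}\|D_0\|_\infty+C\sum_{0\le k<t}e^{-(t-s_{k+1})/2}\,\|F_{s_{k+1}}-S_{s_{k+1}-s_k}F_{s_k}\|_\infty .$$
The Markov property finishes the proof. ∎

## 4. The local law

### 4.1 Setting

After a shift of time, we work on an interval $[0,t_0]$ with $t_0\le1$ fixed, under the following assumption.

> **(S)** The bounds (2.8) hold, and $\big\|\,\|D_s\|_\infty\big\|_p\le C_pN^{-1/2}$ for all $p$ and all $s\in[0,t_0]$.

Constants below depend on the system only through $t_0$, $K$ and $(C_p)$. By Theorem 2(a) and (3.1), (S) holds with uniform constants in two cases:

1. i.i.d. initial data, on the windows $[t-t_0,t]$ with $t\ge2t_0$;
2. arbitrary initial configurations and $U=U_*$, on the windows $[t-1,t]$ with $t\ge\log^2N$.

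An event is *negligible* if its probability is $O(N^{-q})$ for every $q$. We write $Y\prec a$, or $Y=O_\prec(a)$, if for every $\gamma>0$ we have $|Y|\le N^\gamma a$ outside a negligible event. If $|Y|$ and $1/a$ are bounded by a power of $N$, this is equivalent to $\|Y\|_p\le C_{p,\gamma}N^\gamma a$ for all $p,\gamma$.

Let $B_i$ be the Brownian motion driving the particle $x_i$. Outside a negligible event, on every time interval of length $N^{-10}$ each $B_i$ oscillates by at most $N^{-4}$ and there are at most $\log N$ rings. Then, for $0\le s'-s\le N^{-10}$,
$$F(x+N^{-4},s)-N^{-1}\log N\le F(x,s')\le F(x-N^{-4},s). \tag{4.1}$$
A union bound over a grid therefore makes our pointwise $\prec$ estimates on $F$ hold simultaneously in space and time.

Let $g_u$ be the centred Gaussian density of variance $u$. For a bounded deterministic $f(y,s)$ supported in $0\le y\le K$, define the stochastic integral
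$$\mathcal M(f)=\frac1N\sum_i\int f(x_i(s),s)\,dB_i(s)-\frac1N\int\Big(\int_0^{R_{s-}}f(y,s)\,dy\Big)(d\Pi_s-N\,ds).$$
The Burkholder–Rosenthal inequality gives
$$\|\mathcal M(f)\|_p^2\le\frac{C_p}N\Big[\int\big(\|\langle\nu_s,f_s^2\rangle\|_p+\|f_s\|_{L^1}^2\big)ds+\frac1N\sup_s\|f_s\|_{L^1}^2\Big]. \tag{4.2}$$

### 4.2 Linearization

Fix $0<s_0<t\le t_0$ and a smooth probability density $\chi$ with compact support in $(0,X_t)$. Let $\phi$ solve
$$\partial_s\phi+\tfrac12\phi_{yy}=0\quad(0<y<X_s,\ s_0\le s<t),\qquad\phi_t=\chi,$$
with zero boundary values, and extend it by zero. Thus $\phi_{t-u}$ is the density at time $u$ of a Brownian motion started from $\chi$ and killed when it leaves $(0,X_{t-v})$ at a time $v$.

**Lemma 3.** We have
$$\int\chi D_t=\int\phi_{s_0}D_{s_0}+\mathcal M(\phi)+\mathcal E,\qquad 0\le\mathcal E\le C\sup_{s_0\le s\le t}\big[F(X_s,s)+(X_s-R_s)_+^2\big]. \tag{4.3}$$

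*Proof.* Let $\psi(y,s)=\int_0^y\phi_s$. This function is $C^1$, and $\psi_y$ is Lipschitz in $y$ and vanishes at $0$. Also
$$\partial_s\psi+\tfrac12\psi_{yy}=\tfrac12\phi_y(0,s)+\tfrac12|\phi_y(X_s-,s)|\,\mathbf 1_{y>X_s}.$$
By (1.1), $\frac d{ds}\int\rho_s\psi_s=\frac12\phi_y(0,s)-\psi(X_s,s)$. Apply Itô's formula to $\langle\nu_s,\psi_s\rangle$ and subtract. This gives the identity in (4.3), with
$$\mathcal E=\int_{s_0}^t\Big[\tfrac12|\phi_y(X_s-,s)|\,F(X_s,s)+\int_{R_s\wedge X_s}^{X_s}\phi(y,s)\,dy\Big]ds .$$
The total flux $\int\frac12|\phi_y(X_s-,s)|\,ds$ is at most $1$.

It remains to show that $\int ds\int_{X_s-\sigma}^{X_s}\phi\,dy\le C\sigma^2$ for all $\sigma>0$. This is trivial for $\sigma>1/(4K)$. Otherwise, note that the distance $Z$ from the killed Brownian motion to the edge has drift at most $K$. So $\sigma^2-(\sigma-Z)_+^2$, which takes values in $[0,\sigma^2]$, has drift at most $-\frac12\mathbf 1_{Z<\sigma}$. The expected time spent in $\{Z<\sigma\}$ is therefore at most $2\sigma^2$. ∎

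To evaluate $D$ at a point, suppose $d=X_t-x\in[N^{-1/2},1/(4K)]$. Take $\chi\le2N^2$, supported either in $(x-N^{-2},x)$ or in $(x,x+N^{-2})$. Since $F$ is monotone, $D(x,t)$ lies between the two resulting values of $\int\chi D_t$, up to $O(N^{-2})$. Write
$$u=t-s,\qquad z=X_t-y,\qquad k_u(z)=\frac{z_+}u\,g_u(z).$$

**Lemma 4.** For these $\chi$, we have $\phi\le Cg_{u+N^{-4}}(z-d)$. For $u\ge d^2$,
$$\phi\le Cd\,u^{-1/2}g_{4u}(z),\qquad\Big|\frac\phi{2d}-k_u(z)\Big|\le C\Big(1+\frac du\Big)g_{4u}(z)+C\,\mathbf 1_{y\le K}. \tag{4.4}$$

*Proof.* The first bound follows from $\phi\le\chi*g_u$. Brownian motion started at $x$ and killed on the line $v\mapsto X_t+\kappa v$ has density
$$G^\kappa=g_u(z-d)\big(1-e^{-2d(z+\kappa u)_+/u}\big).$$
For $|\kappa|\le K$ and $d\le2\sqrt u$, Taylor's formula shows that $G^\kappa$ satisfies both bounds in (4.4), without the last term.

Our killed density from $x$ is at most $G^K$. It is at least $G^{-K}$ minus the contribution of paths that hit $0$ before $X_t$. Those paths have probability $d/X_t$, so they contribute at most $Cd$ at points $y\ge X_t/2$. For $y<X_t/2$ we have $k_u(z)\le C$. Averaging over $\chi$ completes the proof. ∎

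For $\alpha\in[\frac12,1]$ and $\beta=N^{-\alpha}$, let $\mathrm L(\alpha)$ be the following statement: for every fixed $s_0>0$,
$$D(y,s)\prec N^{-1/2}(X_s-y)_++\beta\qquad\text{on }[0,\infty)\times[s_0,t_0].$$

Assume $\mathrm L(\alpha)$. Use $\langle\nu_s,f\rangle=\int\rho_sf+\int D_sf'$, together with $X_s-y=z+O(u)$ and (2.9). For $a\ge0$ and $u\le v\le8$ this gives
$$\langle\nu_s,g_v(z-a)^2\rangle\le C\Big(1+\frac a{\sqrt v}\Big)+\frac1v\,O_\prec\big(N^{-1/2}(a+\sqrt v)+\beta\big). \tag{4.5}$$
Insert Lemma 4 and (4.5) into (4.2), taking $a=d$ for $u\le d^2$ and $a=0$ for $u\ge d^2$. Since $\|\phi_s\|_{L^1}\le\min(1,Cd/\sqrt u)$, we get, for $d^2\le\theta\le1$,
$$\|\mathcal M(\phi\mathbf 1_{u\le\theta})\|_p^2\le\frac{C_p\,d^2}N\log\frac{e\theta}{d^2}+C_{p,\gamma}N^{\gamma-1}\big(N^{-1/2}d+\beta\big). \tag{4.6}$$

### 4.3 Comparison with a smaller copy of the model

The $n$ rightmost particles can be trapped between two rescaled copies of the $n$-particle model. Let
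$$n<N,\qquad\ell=\sqrt{n/N},\qquad T=\ell^2\log^2N<t .$$
Let $0\le b_-\le b_+$ be measurable with respect to the past at time $t-T$. Define
$$\mathcal W=\big\{F(b_+-N^{-3},s)<\ell^2\le F(b_-+N^{-3},s)\ \text{ for all }s\in[t-T,t]\big\}.$$

**Lemma 5.** There are two processes which, conditionally on the past at time $t-T$, are each a copy of the $n$-particle model, with the following property. Let $F^\pm$ and $R^\pm$ be their tail functions and maxima at time $\log^2N$. On $\mathcal W$, outside a negligible event, for all $\zeta\ge0$,
$$F(b_-+\ell\zeta,t)\ge\ell^2F^-(\zeta),\qquad F(b_++\ell\zeta,t)\le\ell^2F^+(\zeta),$$
and $b_-+\ell R^-\le R_t\le b_++\ell R^+$.

*Proof.* Let $y_1\ge y_2\ge\cdots$ be the ranked positions. On $\mathcal W$, we have $b_-+N^{-3}<y_n\le b_+-N^{-3}$ throughout $[t-T,t]$.

Start two $n$-particle systems at time $t-T$ from $(y_k\vee b_\pm)_{k\le n}$. Their particles are reflected at $b_\pm$, and their rightmost particle jumps to $b_\pm$ at each ring of $\Pi$. Re-rank all systems after each ring and on a time grid of mesh $N^{-10}$. Until the next re-ranking, drive rank $k$ of each small system by the Brownian motion of rank $k$ of the large one.

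This assignment is predictable, so the driving motions remain independent Brownian motions. Subtracting $b_\pm$ and dividing space by $\ell$ and time by $\ell^2$ turns the clock rate into $N\ell^2=n$. So each small system is a copy of the $n$-particle model.

We prove two inequalities by induction over the re-rankings. For $x\ge b_+$, the upper system has at least as many particles in $(x,\infty)$ as the large system. For $x\ge b_-$, the lower system has at most as many. At a re-ranking, these inequalities give $y_k^-\le y_k\le y_k^+$ for $k\le n$.

Outside a negligible event, particles move by at most $N^{-4}$ before the next re-ranking. So the unpaired particles of the large system stay below $b_+$, and the paired ones stay above $b_-$. The common noise therefore preserves the order within pairs, and both inequalities persist. At a ring, each count $c$ in question becomes $(c-1)_+$, so they persist again. ∎

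### 4.4 Proof of Theorem 2(b)

Assumption (S) gives $\mathrm L(\frac12)$. We show that $\mathrm L(\alpha)$ implies $\mathrm L(\frac{1+2\alpha}3)$ for $\frac12\le\alpha<1$. The iterated exponents tend to $1$, so this proves $\mathrm L(1)$, which is (b).

*Step 1: the edge.* Take $n=\lceil N^{4(1-\alpha)/3}\rceil$ and $\sigma=\beta/\ell$. Then
$$\sigma^2\asymp N^{-1/2}\ell\asymp\beta':=N^{-(1+2\alpha)/3},\qquad\ell^2\le C\sigma,\qquad\sigma/\ell\asymp N^{-(1-\alpha)/3}.$$
For small $\gamma>0$ put $b_\pm=X_t-\ell\pm N^\gamma\sigma$. By (2.9) and $\mathrm L(\alpha)$, for $s\in[t-T,t]$,
$$F(b_\pm\mp N^{-3},s)=\ell^2\mp(2+o(1))N^\gamma\beta+O_\prec(\beta).$$
So the complement of $\mathcal W$ is negligible.

Theorem 2(a), applied to the small systems, gives $\ell^2\|F^\pm-U_*\|_\infty\prec\ell^2n^{-1/2}\asymp\sigma^2$. Since $\gamma$ is arbitrary, Lemma 5 yields
$$F(x,t)-(X_t-x)_+^2\prec\sigma(X_t-x)_++\sigma^2\qquad(x\ge X_t-\ell/2).$$
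By (4.1), this holds simultaneously for $t\in[s_0,t_0]$. Taking $x=X_t$ and $x=X_t-N^\gamma\sigma$ gives $F(X_t,t)\prec\sigma^2$ and $(X_t-R_t)_+\prec\sigma$. Hence $\mathcal E\prec\beta'$ in (4.3).

*Step 2: all points.* Let $t\ge2s_0$ and $N^{-1/2}\le d\le1/(4K)$. The first term on the right of (4.3) is at most $Cd\,\|D_{s_0}\|_\infty$ in absolute value. So (4.6) gives
$$D(x,t)\prec N^{-1/2}d+N^{-1/2}\beta^{1/2}+\beta'\le N^{-1/2}d+2\beta'.$$
Smaller $d$ are covered by monotonicity of $F$ and $U$, and larger $d$ by (S). Since $s_0$ is arbitrary, this completes the induction. ∎

From $\mathrm L(1)$ and (2.9) we also get
$$(X_s-R_s)_+\prec N^{-1/2},\qquad\mathcal E\prec N^{-1}. \tag{4.7}$$

*Optimality of the rate.* Fix $t$ and $\chi$ in (4.3). The first two terms on the right are orthogonal in $L^2(\mathbb P)$, and $\mathbb E\,\mathcal M(\phi)^2\ge c/N$. By (4.7), $\big\|\,\|D_t\|_\infty\big\|_2\ge c'N^{-1/2}$ for large $N$.

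## 5. Proof of Theorem 2(c)

We first show that the particle of rank $N^{1/3}$ has a Gaussian displacement, almost constant over a time $T$. Lemma 5 then reduces the problem for $N$ particles to the same problem for $N^{1/3}$ particles.

Assume (S). Take $t=t_0$, $s_0=t/2$ and $n=\lceil N^{1/3}\rceil$. Thus $\ell\sim N^{-1/3}$ and $T=\ell^2\log^2N$. Define
$$\eta=\mathcal M\big(k_{t-s}(X_t-y)\,\mathbf 1_{t/2\le s\le t-2T}\big).$$
By (4.2) and (4.5), $\eta\prec N^{-1/2}$.

For $0<\xi\le1$, let $\mathcal C_\xi$ be the class of nondecreasing $C^3$ functions with $\|f^{(i)}\|_\infty\le\xi^i$ for $0\le i\le3$. It is closed under translation and Gaussian convolution. Constants below do not depend on $\xi$.

**Lemma 6.** Let $a=\pi^{-1}\log(N/n)$. For $f\in\mathcal C_\xi$ and large $N$,
$$|\mathbb Ef(\sqrt N\eta)-(f*g_a)(0)|\le C\xi\log\log N .$$

*Proof.* The variable $\sqrt N\eta$ is the terminal value of a martingale $m_s$ on $[t/2,t-2T]$ with jumps at most $n^{-1/2}$. Its predictable bracket has density
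$$q_s=\langle\nu_s,k_u(z)^2\rangle+\big[g_u((X_t-R_s)_+)-g_u(X_t)\big]^2 .$$
We have $\rho(y,s)=2z_++O(u+z^2)$, and
$$\int_0^\infty2z\,k_u(z)^2\,dz=\frac1{2\pi u},\qquad g_u(0)^2=\frac1{2\pi u}.$$
So $\mathrm L(1)$ and (4.7) give
$$q_s=\frac1{\pi u}+O(u^{-1/2})+O_\prec(N^{-1/2}u^{-3/2}).$$
Since $u\ge2T$, it follows that $\mathbb E\int|q_s-\frac1{\pi u}|\,ds\le C$.

Apply Itô's formula to $(f*g_{a_s})(m_s)$, where $a_s=\pi^{-1}\log\frac{t-s}{2T}$. This gives
$$|\mathbb Ef(\sqrt N\eta)-(f*g_{a_{t/2}})(0)|\le C\xi^2+C\xi^3n^{-1/2}\log N .$$
Finally, $a_{t/2}=a+O(\log\log N)$. ∎

**Lemma 7.** Let $\delta=N^{-1/2}(\log N)^{1/4}$ and $b_\pm=(X_t+\eta-\ell\pm\delta)_+$. Then $\mathbb P(\mathcal W^c)\le C/\log N$.

*Proof.* Put $\Delta(x,s)=F(x,s)-(X_t+\eta-x)^2$ and $I=[X_t-2\ell,\,X_t-\ell/2]$.

*Step 1: fixed points.* We show that for $x\in I$ and $t'\in[t-\frac32T,t]$,
$$\|\Delta(x,t')\|_p\le C_p\,\ell N^{-1/2}\sqrt{\log\log N}. \tag{5.1}$$
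Apply Lemma 3 at $(x,t')$, with $d=X_{t'}-x=X_t-x+O(T)$. By (S) and (4.7), the initial term and $\mathcal E$ are $O(\ell N^{-1/2})$ in $L^p$. By (4.6) with $\theta=2T$, the part of $\mathcal M(\phi)$ coming from $s>t-2T$ obeys the bound in (5.1).

For $s\le t-2T$, keep the notation $u=t-s$ and $z=X_t-y$. Then $t'-s\in[u/4,u]$, $t'-s=u+O(T)$, and $X_{t'}-y=z+O(T)$. We also have $|\partial_uk_u|\le Cu^{-3/2}g_{2u}$ and $|\partial_zk_u|\le Cu^{-1}g_{2u}$. So (4.4) implies
$$\Big|\frac\phi{2d}-k_u(z)\Big|\le C\Big(1+\frac{\sqrt T}u\Big)g_{8u}(z)+C\,\mathbf 1_{y\le K}.$$
Since $\int_{2T}^1(1+T/u^2)\,du\le2$, (4.2) and (4.5) show that this part of $\mathcal M(\phi)$ equals $2d\eta+O(\ell N^{-1/2})$ in $L^p$. Finally,
$$U(x,t')+2d\eta-(X_t+\eta-x)^2=O(\ell T+\eta^2),$$
which is of smaller order. This proves (5.1).

*Step 2: short times.* Let $h=\ell^2/\log^{10}N$. Fix $s'\in[t-T,t]$ and $x$ with $|X_t-\ell-x|\le\ell/4$. Choose $s\in t-h\mathbb N$ with $v=s'-s\in[h,2h)$.

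Outside a negligible event, every $B_i$ oscillates by at most $\ell/\log^4N$ on $[s,s']$. By (4.7), we may also assume $R\ge X_t-\ell/4$ on this interval. Each ring then moves a different particle, which would otherwise have ended to the right of $x$. Reflection at $0$ does not affect the count at $x$. Hence
$$NF(x,s')=\#\{i:\ x_i(s)+B_i(s')-B_i(s)>x\}-(\Pi_{s'}-\Pi_s).$$

Given the past at time $s$, the first term is a sum of independent Bernoulli variables with mean $N(g_v*F_s)(x)$. Its variance is at most one plus the number of particles within $\ell/\log^4N$ of $x$. By $\mathrm L(1)$, this is $O(n/\log^4N)$ outside a negligible event. The Poisson term has mean and variance $Nv\le2n/\log^{10}N$.

By Bernstein's inequality, a deviation of size $\sqrt n$ in either term is negligible. Moreover $g_v*(c-\cdot)^2-v=(c-\cdot)^2$ for every constant $c$, and the Gaussian tail outside $I$ is smaller than any power of $N$. So, outside a negligible event,
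$$|\Delta(x,s')|\le\int_Ig_v(x-y)\,|\Delta(y,s)|\,dy+3\ell N^{-1/2}. \tag{5.2}$$

*Step 3: the supremum.* By Jensen's inequality, the integral in (5.2) is at most
$$Y=\max_s\Big(h^{-1/2}\int_I|\Delta(y,s)|^p\,dy\Big)^{1/p},$$
where $s$ runs over the $O(T/h)$ grid times used above. We have $(T/h)(\ell/\sqrt h)=\log^{17}N$. Taking $p=80$ in (5.1) gives
$$\mathbb P(Y>\ell\delta/2)\le C(\log N)^{17-20}(\log\log N)^{40}\le C/\log N .$$
By (4.1) and (5.2), with probability $1-O(1/\log N)$ we have $|\Delta(x,s')|\le\ell\delta$ for all such $x$ and $s'$. We may also assume $|\eta|\le\ell/8$. At $x=b_\pm\mp N^{-3}$,
$$(X_t+\eta-x)^2=\ell^2\mp(2+o(1))\ell\delta .$$
So $\mathcal W$ holds on this event. ∎

### The recursion

The variable $\eta$ is determined by time $t-2T$, so Lemma 5 applies with the $b_\pm$ of Lemma 7. With probability $1-O(1/\log N)$,
$$\sqrt n(R^--1)-(\log N)^{1/4}\le\sqrt N(R_t-X_t)-\sqrt N\eta\le\sqrt n(R^+-1)+(\log N)^{1/4}. \tag{5.3}$$

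Let $\Gamma_n$ be the centred Gaussian law of variance $\pi^{-1}\log n$. Let $R^{(n)}$ be the maximum in the $n$-particle model, and define
$$e(n)=\sup\big|\mathbb Ef\big(\sqrt n(R^{(n)}_s-1)\big)-\Gamma_n(f)\big| .$$
The supremum is over $f\in\mathcal C_\xi$, all initial configurations, and all $s\ge\log^2n$.

Apply a function $f\in\mathcal C_\xi$ to the bounds on $\sqrt N(R_t-X_t)$ in (5.3), using that $f$ is nondecreasing. Condition on the past at time $t-T$. At a cost $e(n)$, we may then replace $\sqrt n(R^\pm-1)$ by an independent variable of law $\Gamma_n$. Lemma 6, applied to $f*\Gamma_n$, now gives for large $N$
$$\big|\mathbb Ef\big(\sqrt N(R_t-X_t)\big)-\Gamma_N(f)\big|\le e(\lceil N^{1/3}\rceil)+C\xi(\log N)^{1/4}+\frac C{\log N}. \tag{5.4}$$
Case 2 of (S) shows that $e(N)$ itself obeys the bound (5.4), with universal constants.

Fix a large $N$ and take $\xi=(\log N)^{-1/2}$. Let $n_0=N$ and $n_{i+1}=\lceil n_i^{1/3}\rceil$. Stop at the first $k$ with $n_k\le\sqrt{\log N}$; then $n_k\ge(\log N)^{1/6}$. Since $\log n_{i+1}\le\frac12\log n_i$, the errors in (5.4) sum geometrically. The left side of (5.4) is therefore at most
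$$e(n_k)+C(\log N)^{-1/4}+C/\log\log N .$$

A crude bound on $e(n_k)$ suffices. In the $n$-particle model, with probability tending to one there are more than $n$ rings in $[s-2,s]$, so some particle jumps twice. Just before its second jump it is the rightmost particle. Its position then is at most $\Theta=\max_i\operatorname{osc}_{[s-2,s]}B_i$. Hence $R_s^{(n)}\le2\Theta\le n^{1/6}$ with probability tending to one, uniformly in the initial configuration and in $s\ge2$. It follows that
$$e(n_k)\le C\xi\,n_k^{2/3}+o(1)\le C(\log N)^{-1/6}+o(1).$$

So the left side of (5.4) tends to zero, uniformly under (S). Take $f(x)=f_0(\xi x)$ with $f_0\in\mathcal C_1$. Such functions $f_0$ determine convergence in law, and therefore
$$\sqrt{N/\log N}\,(R_t-X_t)\Longrightarrow\mathcal N(0,1/\pi).$$
Since (S) holds with uniform constants in both cases of Section 4.1, Theorem 2 is proved. ∎
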